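\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\mB}{{\mathcal B}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mU}{{\mathcal U}}
\newcommand{\mX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dep}{dep}

\newtheorem*{thmh}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Kac-Moody Groups and Weyl Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20G44; Secondary 17B67, 20E42}
\keywords{Kac-Moody group, building, completion, Weyl module, canonical basis}

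\begin{abstract}
We prove that no non-trivial Weyl module of an irreducible symmetrisable
Kac-Moody group of indefinite type over a finite field is finitely generated.
In particular, the rational points of the flag variety lie in a hyperplane,
however large the field is. In affine type the building spans the Weyl module
once the field is large enough. Both results come from a two-sided estimate,
in terms of the canonical basis, for the number of generators needed in each
weight.
\end{abstract}

\maketitle

A minimal Kac-Moody group $G$ over a finite field $\bF=\bF_q$ has two standard
actions, and each leads to a locally compact group. The action on the building
gives the Caprace-R\'emy-Ronan completion $G^{crr}$ \cite{RR,CaR}. The action
on a Weyl module $V=V(\lambda)$ gives the Carbone-Garland completion
$G^{c\lambda}$ \cite{CG}. Capdeboscq and Rumynin \cite{CR} construct a locally
pro-$p$ group $\widehat G$ that covers both. They ask for a description of the
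congruence kernel $C(\widehat G)=\ker(\widehat G\to G^{crr})$, and whether its
triviality forces $G$ to be of affine type.

The link between the two actions is the map $gB\mapsto \bF gv_\lambda$ from
the building to $\bP(V)$. If its image spans $V$, then $C(\widehat G)$ acts
trivially on $V$, and the module sees nothing that the building does not. So
the comparison of completions has a linear counterpart: \emph{does the building
span the Weyl module?} Over an infinite field it always does. One might expect
the same over $\bF_q$ when $q$ is large compared with $\lambda$ and the Cartan
matrix. We show that this is true in affine type and always false in
indefinite type.

To state the result, write $\eta_i=\eta(\alpha_i^\vee)$ for a weight $\eta$.
Let $\mB_\eta$ be the canonical basis of the weight space $V_\eta$, with its
usual functions $\eps_i$. Let $N_\eta$ be the $G$-submodule generated by all
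$V_\xi$ with $\xi>\eta$. Then
$$
g(\eta)\coloneqq\dim V_\eta/(V_\eta\cap N_\eta)
$$
is the number of new generators that $V$ needs in weight $\eta$. The
\emph{depth} $\dep\eta$ is the height of $\lambda-\eta$, and $V_{\le m}$ is the
sum of the weight spaces of depth at most $m$.

\begin{thmh}
Let $A$ be an irreducible symmetrisable generalised Cartan matrix and $G$ the
simply connected minimal Kac-Moody group of type $A$ over $\bF_q$. Let
$\lambda$ be a dominant weight with $\lambda_i\neq0$ for some $i$, and let
$V=V(\lambda)$.
\begin{enumerate}
\item For every weight $\eta$ we have $g^-(\eta)\le g(\eta)\le g^+(\eta)$, where
\begin{align*}
g^-(\eta)&\coloneqq
 \#\{b\in\mB_\eta \mid (q-1)(\eps_i(b)+1)\le\eta_i \mbox{ for all } i\},\\
g^+(\eta)&\coloneqq
 \#\{b\in\mB_\eta \mid (q-1)\,\eps_i(b)\le\eta_i \mbox{ for all } i\}.
\end{align*}
\item If $A$ is of affine type and the level of $\lambda$ is less than $q-1$,
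then $V$ is spanned by $Gv_\lambda$.
\item If $A$ is of indefinite type, then for every $q$ the $G$-module $V$ is
not finitely generated. Moreover, its quotient by any finitely generated
submodule $M$ has the same exponential growth rate as $V$:
$$
\limsup_{m\to\infty}\big(\dim V_{\le m}/(M\cap V_{\le m})\big)^{1/m}
=\limsup_{m\to\infty}\big(\dim V_{\le m}\big)^{1/m}.
$$
\end{enumerate}
\end{thmh}

Part (3) places no condition on the characteristic or on the rank two
subdiagrams. For example, it applies to every fundamental module of $E_{10}$
over every finite field. The same statements hold with $G$ replaced by
$\widehat G$ or $G^{c\lambda}$. The theorem settles the linear question only:
we do not decide whether $C(\widehat G)$ is trivial in the $2$-spherical
indefinite case.

The paper is organised as follows. Section 1 contains the main construction,
Theorem~\ref{trace}. A module $E$ and its $q$-th Frobenius twist $E^{[q]}$ are
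the same representation of $G$, so a homomorphism
$V\otimes E\to S\otimes E^{[q]}$ has a trace $V\to S$. The trace is
$G$-equivariant and, unlike an algebraic homomorphism, it can kill $v_\lambda$
without being zero. We get many such traces by taking for $E$ an
infinite-dimensional tilting module. Section 2 deduces the Main Theorem, whose
three parts are Theorem~\ref{bounds}, Corollary~\ref{affine} and
Theorem~\ref{indefinite}. Section 3 returns to completions and to the flag
variety.

The maps between the completions have been studied by Carbone, Ershov and
Ritter \cite{CER}, Rousseau \cite{Rou} and Marquis \cite{Mar}; Marquis found
rank two examples where the Mathieu-Rousseau and geometric completions differ.
Our tools come from modular representation theory. In finite type the relation
between finite groups of Lie type and the multiplicities of
$\St\otimes E^{[q]}$ in $V\otimes E$ goes back to Chastkofsky \cite{Ch} and
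Jantzen \cite{Ja}; see also Bendel, Nakano and Pillen \cite{BNP}. Traces of
intertwiners appear, for other purposes, in the work of Etingof and Kirillov
\cite{EK}. Proposition~\ref{tensor} is a Kac-Moody form of theorems of Mathieu
\cite{Mat} and of Andersen and Haboush \cite{An,Ha}; for the approach through
canonical bases compare Kaneda \cite{Kan}. Tilting modules are due to Ringel
\cite{Ri} and Donkin \cite{Do}, and their construction one weight at a time is
in the spirit of Fiebig \cite{Fi}. We claim no novelty for these preliminaries,
but we prove the versions that we need.

\section{Trace Theorem}

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrisable generalised Cartan matrix. Fix a
weight lattice $\mX$ in which the simple roots $\alpha_i$ are linearly
independent and which contains fundamental weights. Let $\rho$ be the sum of
the fundamental weights. As usual, $\alpha_j(\alpha_i^\vee)=a_{ij}$, and
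$\xi\le\eta$ means that $\eta-\xi$ is a sum of simple roots.

Let $\mU_\bZ$ be the Kostant-Tits form of the enveloping algebra. It is
generated by the divided powers $e_i^{(n)}$, $f_i^{(n)}$ and the binomial
coefficients in the coweights. Put $\mU=\mU_\bZ\otimes\bF$, and let $\mU^-$ be
the subalgebra generated by the $f_i^{(n)}$. We work in the category $\mC$ of
integrable $\mX$-graded weight modules over $\mU$ whose weight spaces are
finite-dimensional and whose weights lie below a finite subset of $\mX$. A
weight vector is \emph{singular} if it is killed by all $e_i^{(n)}$, $n\ge1$.

Each $M\in\mC$ is a rational module for the copy of $\SL_2$ attached to
$i\in I$. The group $G$ is generated by the elements $x_{\pm i}(t)$, $t\in\bF$,
which act on $M$ by
$$
x_i(t)=\sum_{n\ge0}t^ne_i^{(n)},\qquad x_{-i}(t)=\sum_{n\ge0}t^nf_i^{(n)}.
$$
See \cite{MarB} for this background. In this section ``submodule'' and
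``homomorphism'' refer to $\mC$ unless $G$ is mentioned.

The category $\mC$ is closed under tensor products, under the contravariant
duality $M\mapsto M^\vee$, and under the Frobenius twist $M\mapsto M^{[q]}$.
The twist has the same underlying space as $M$, and its weights are multiplied
by $q$. The element $e_i^{(n)}$ acts on it as $e_i^{(n/q)}$ if $q$ divides $n$,
and as zero otherwise; similarly for $f_i^{(n)}$. The duality commutes with the
other two operations. Since $t^q=t$ in $\bF$, \emph{the group $G$ acts on $M$
and on $M^{[q]}$ by the same operators}.

For dominant $\mu$, let $V_\bQ(\mu)$ be the simple highest weight module over
$\bQ$ and $V_\bZ(\mu)=\mU_\bZ v_\mu$. The \emph{Weyl module} is
$V(\mu)=V_\bZ(\mu)\otimes\bF$. Put $\St=V((q-1)\rho)$. We use two consequences
of the theory of canonical bases, specialised at the quantum parameter $1$; see
\cite{Kas} and \cite[14.3.2, 14.4.11, 33.1]{Lus}.
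\begin{itemize}
\item[${\bf (B_1)}$] The annihilator of $v_\mu$ in $\mU_\bZ^-$ is the left
ideal generated by the $f_i^{(n)}$ with $i\in I$ and $n>\mu_i$.
\item[${\bf (B_2)}$] $V_\bZ(\lambda)$ has a basis
$\mB=\bigsqcup_\eta\mB_\eta$ of weight vectors, with functions
$\eps_i:\mB\to\bZ_{\ge0}$, such that $\sum_{n\ge a}f_i^{(n)}V_\bZ(\lambda)$ is
spanned by $\{b\in\mB\mid\eps_i(b)\ge a\}$ for all $i$ and $a$.
\end{itemize}
By $\SL_2$-theory, a singular vector of weight $\mu$ in a module from $\mC$ has
dominant weight and is killed by $f_i^{(n)}$ for $n>\mu_i$. By ${\bf (B_1)}$ it
generates a quotient of $V(\mu)$.

For $M\in\mC$ define the graded space
$$
H(M)\coloneqq M\Big/\sum_{i\in I,\;n\ge1}f_i^{(n)}M .
$$
List the weights of $M$ as $\nu_1,\nu_2,\ldots$ so that $\nu_j>\nu_k$ implies
$j<k$. Call such a list \emph{admissible}. Let $M_k$ be the submodule generated
by $M_{\nu_1},\ldots,M_{\nu_k}$, with $M_0=0$.

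\begin{lemma}\label{criterion}
If $H(M)_{\nu_k}=0$, then $M_k=M_{k-1}$. Otherwise $\nu_k$ is dominant and there
is a natural surjection $V(\nu_k)\otimes H(M)_{\nu_k}\to M_k/M_{k-1}$.
Consequently,
\begin{equation}\label{ineq}
\ch M\le\sum_\nu\dim H(M)_\nu\,\ch V(\nu)
\end{equation}
coefficientwise, with equality if and only if all these surjections are
bijective.
\end{lemma}
\begin{proof}
The space $\sum_{j<k}M_{\nu_j}$ is stable under the $e_i^{(n)}$, so it
generates $M_{k-1}$ over $\mU^-$. Hence
$(M_{k-1})_{\nu_k}=\sum_{i,\,n\ge1}f_i^{(n)}M_{\nu_k+n\alpha_i}$. Thus
$M_k/M_{k-1}$ is generated by its weight space $H(M)_{\nu_k}$, which consists
of singular vectors.
\end{proof}

We call $M$ \emph{standard} if equality holds in \eqref{ineq}, and
\emph{costandard} if $M^\vee$ is standard. A standard module has an exhaustive
ascending filtration whose factors are Weyl modules. Conversely, a module in
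$\mC$ with an exhaustive ascending filtration by standard factors is standard.
Indeed, $H$ is right exact, so for such a module the right-hand side of
\eqref{ineq} is at most the sum of the characters of the factors.

\begin{lemma}\label{coinv}
For $M\in\mC$ and dominant $\mu$, the map $m\mapsto m\otimes v_\mu$ induces an
isomorphism
$$
M\Big/\sum_{i\in I,\;n>\mu_i}f_i^{(n)}M\xrightarrow{\ \cong\ }
H(M\otimes V(\mu)).
$$
The same holds over a field of characteristic zero.
\end{lemma}
\begin{proof}
Make $M$ a right $\mU^-$-module using the antipode
$f_i^{(n)}\mapsto(-1)^nf_i^{(n)}$. The space $H(M\otimes V(\mu))$ of
coinvariants of the Hopf algebra $\mU^-$ is then $M\otimes_{\mU^-}V(\mu)$. Now
apply ${\bf (B_1)}$.
\end{proof}

Together with ${\bf (B_2)}$ this gives, over any field,
\begin{equation}\label{count}
\dim H(V(\lambda)\otimes V(\mu))_{\eta+\mu}
=\#\{b\in\mB_\eta\mid\eps_i(b)\le\mu_i\mbox{ for all }i\}.
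\end{equation}

\begin{prop}\label{tensor}
If $E$ is standard and $\lambda$ is dominant, then $V(\lambda)\otimes E$ and
$\St\otimes E^{[q]}$ are standard.
\end{prop}
\begin{proof}
Filtering $E$, we may assume that $E=V(\mu)$. By \eqref{count}, neither side of
\eqref{ineq} for $V(\lambda)\otimes V(\mu)$ depends on the field. In
characteristic zero the two sides agree by complete reducibility
\cite[Th.~10.7]{Kac}. This proves the first claim.

By Lemma~\ref{coinv}, $H(V(\mu)^{[q]}\otimes\St)$ is the quotient of
$V(\mu)^{[q]}$ by the images of the $f_i^{(n)}$ with $n\ge q$. This quotient is
the one-dimensional space $H(V(\mu))$. Hence $\St\otimes V(\mu)^{[q]}$ is a
quotient of $V(q\mu+(q-1)\rho)$. Write
$J(\xi)=\sum_{w\in W}(-1)^{l(w)}e^{w\xi}$. The Weyl-Kac formula gives
$$
\ch(\St\otimes V(\mu)^{[q]})
=\frac{J(q\rho)}{J(\rho)}\cdot\frac{J(q\mu+q\rho)}{J(q\rho)}
=\ch V(q\mu+(q-1)\rho).
$$
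Therefore $\St\otimes V(\mu)^{[q]}$ is a Weyl module.
\end{proof}

\begin{lemma}\label{extend}
Let $Z$ be costandard.
\begin{enumerate}
\item[(a)] If $Y'\subseteq Y$ are in $\mC$ and $Y/Y'$ is standard, then every
homomorphism $Y'\to Z$ extends to $Y$.
\item[(b)] If $Y$ is standard and $\nu$ is a maximal weight of $Z$, then every
linear map $H(Y)_\nu\to Z_\nu$ is induced by a homomorphism $Y\to Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an extension $0\to V(\beta)^\vee\to N\to V(\alpha)\to0$ in $\mC$.
Dualising interchanges $\alpha$ and $\beta$, so in proving that it splits we may
assume $\alpha\not<\beta$. Then $\alpha$ is a maximal weight of $N$. A lift of
$v_\alpha$ to $N_\alpha$ is singular and gives a splitting. Thus
$\Ext^1_\mC(V(\alpha),V(\beta)^\vee)=0$.

Suppose that $Z'\in\mC$ satisfies $\Ext^1_\mC(V(\alpha),Z')=0$ for all
$\alpha$. Then (a) holds for $Z'$: extend the homomorphism over one Weyl factor
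of $Y/Y'$ at a time and take the union. In particular, $\Ext^1_\mC(Y,Z')=0$ for
every standard $Y$. Taking $Z'=V(\alpha)^\vee$ and $Y=Z^\vee$ and dualising, we
get $\Ext^1_\mC(V(\alpha),Z)=0$. Taking $Z'=Z$ now proves (a).

For (b) we may assume that $\nu=\nu_k$ occurs in an admissible list for $Y$.
The space $Z_\nu$ consists of singular vectors. Hence the given map defines a
homomorphism $Y_k\to Y_k/Y_{k-1}\cong V(\nu)\otimes H(Y)_\nu\to Z$, which
extends to $Y$ by (a).
\end{proof}

\begin{prop}\label{tilting}
For every dominant $\mu$ there is a module $E\in\mC$, both standard and
costandard, such that $\dim E_\mu=1$ and all weights of $E$ are at most $\mu$.
\end{prop}
\begin{proof}
Choose an admissible list $\nu_1=\mu,\nu_2,\ldots$ of all $\nu\le\mu$. We
construct modules over $\bQ$
$$
R_1=V_\bQ(\mu),\qquad R_k=R_{k-1}\oplus V_\bQ(\nu_k)^{\oplus r_k},
$$
with $r_k=0$ unless $\nu_k$ is dominant, and full lattices
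$L_{\nu_k}\subseteq(R_k)_{\nu_k}$. Later summands do not change this weight
space. We require that each $e_i^{(n)}$ or $f_i^{(n)}$ going between two
weights already treated respects the lattices. Start with $r_1=1$ and
$L_\mu=\bZ v_\mu$, and put $L_\xi=0$ for $\xi\not\le\mu$.

Let $k>1$ and $\nu=\nu_k$. Define two subgroups of $(R_{k-1})_\nu$:
$$
L^-=\sum_{i,\;n\ge1}f_i^{(n)}L_{\nu+n\alpha_i},\qquad
L^+=\{x\mid e_i^{(n)}x\in L_{\nu+n\alpha_i}\mbox{ for all }i\in I,\ n\ge1\}.
$$
No summand of $R_{k-1}$ has highest weight $\nu$. Hence $L^-$ spans
$(R_{k-1})_\nu$, and the map ${\bf e}=(e_i^{(n)})_{i\in I,\,n\ge1}$ is injective
on this space. In particular, $L^+$ is finitely generated. The operators
$e_j^{(m)}$ and $f_i^{(n)}$ commute for $j\ne i$. On a weight space,
$e_i^{(m)}f_i^{(n)}$ is an integral combination of the
$f_i^{(n-a)}e_i^{(m-a)}$. The induction hypothesis therefore gives
$L^-\subseteq L^+$. So both are full lattices.

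Suppose first that $\nu(\alpha_i^\vee)=-m<0$ for some $i$. We claim that
$L^+=L^-$. The operator $s=\exp(f_i)\exp(-e_i)\exp(f_i)$ satisfies
$\exp(f_i)\exp(-e_i)=\exp(e_i)s$, as one checks in $\SL_2$. Thus, for a weight
vector $x$, the vector $sx$ is the component of $\exp(f_i)\exp(-e_i)x$ in the
reflected weight. For $x\in L^+$ we obtain
\begin{gather*}
y\coloneqq sx=\sum_{a\ge0}\pm f_i^{(a)}e_i^{(m+a)}x\in L_{\nu+m\alpha_i},\\
x=\pm sy=\sum_{a\ge0}\pm f_i^{(m+a)}e_i^{(a)}y\in L^- .
\end{gather*}
This proves the claim. We put $r_k=0$ and $L_\nu=L^-$.

Suppose now that $\nu$ is dominant. Let $x_1,\ldots,x_r$ be a basis of $L^+$.
Put $r_k=r$, let $z_1,\ldots,z_r$ be highest weight vectors of the new summands,
and set
$$
L_\nu=L^-\oplus\bigoplus_{j=1}^r\bZ(x_j+z_j).
$$

In both cases the inductive requirement is preserved, $L_\nu/L^-$ is free of
rank $r_k$, and ${\bf e}(L_\nu)={\bf e}(L^+)$. By the definition of $L^+$, the
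map ${\bf e}:L_\nu\to\bigoplus_{i,\,n\ge1}L_{\nu+n\alpha_i}$ has torsion-free
cokernel. Its kernel has rank $r_k$.

The sum $L=\bigoplus_\nu L_\nu$ is a $\mU_\bZ$-module. Put $E=L\otimes\bF$. Then
$\ch E=\sum_kr_k\ch V(\nu_k)$. By the previous paragraph, both $H(E)_{\nu_k}$
and the space of singular vectors in $E_{\nu_k}$ have dimension $r_k$. The
latter space is dual to $H(E^\vee)_{\nu_k}$. Hence \eqref{ineq} is an equality
for both $E$ and $E^\vee$.
\end{proof}

The next lemma is where the finiteness of the field enters.

\begin{lemma}\label{partial}
Let $M,E,S\in\mC$ and let $\Phi:M\otimes E\to S\otimes E^{[q]}$ be a
homomorphism. Choose a basis $\{c\}$ of $E$ consisting of weight vectors, with
coordinate functions $c^*$. Then
$$
\tau(v)\coloneqq\sum_c(1\otimes c^*)\,\Phi(v\otimes c)
$$
is a finite sum for each $v\in M$, and $\tau:M\to S$ is $G$-equivariant.
\end{lemma}
\begin{proof}
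If $v\in M_\xi$ and $c\in E_\zeta$, then
\begin{equation}\label{weight}
(1\otimes c^*)\,\Phi(v\otimes c)\in S_{\xi-(q-1)\zeta}.
\end{equation}
The weights of $E$ and of $S$ are bounded above, so only finitely many $\zeta$
contribute.

Let $g=x_{\pm i}(t)$. Decompose $E$ as a direct sum of the spaces
$F=\bigoplus_{n\in\bZ}E_{\zeta+n\alpha_i}$. Each $F$ is $g$-stable. It is
finite-dimensional, because its weights are bounded above and stable under the
reflection in $\alpha_i$. The composition
$$
\Phi_F:M\otimes F\hookrightarrow M\otimes E\xrightarrow{\ \Phi\ }
S\otimes E^{[q]}=S\otimes E\twoheadrightarrow S\otimes F
$$
commutes with $g\otimes g$, since $g$ acts in the same way on $E$ and on
$E^{[q]}$. Hence its partial trace over $F$ commutes with $g$. The map $\tau$ is
the sum of these partial traces.
\end{proof}

\begin{theorem}\label{trace}
Let $\lambda,\mu,\theta$ be dominant weights and $V=V(\lambda)$. Put
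$$
\eta=\theta+(q-1)(\mu+\rho),\qquad S=(V(\theta)\otimes\St)^\vee ,
$$
and let $s_0$ span the highest weight space of $S$. Let $\sigma:V_\eta\to\bF$ be
a linear form vanishing on $f_i^{(n)}V_{\eta+n\alpha_i}$ whenever $n>\mu_i$.
Then there is a $G$-equivariant linear map $\tau:V\to S$ such that
\begin{enumerate}
\item[(a)] $\tau(V_\xi)=0$ unless $\xi\le\eta$,
\item[(b)] $\tau(v)=\sigma(v)s_0$ for all $v\in V_\eta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $E$ from Proposition~\ref{tilting} and put $Z=S\otimes E^{[q]}$. Since $E$
is costandard, Proposition~\ref{tensor} shows that
$Z^\vee\cong V(\theta)\otimes\St\otimes(E^\vee)^{[q]}$ is standard. Since $E$ is
standard, $E_\mu$ generates a copy of $V(\mu)$ and $E/V(\mu)$ is standard. The
highest weight of $Z$ is
$$
\nu=\theta+(q-1)\rho+q\mu=\eta+\mu,
$$
and $Z_\nu$ is spanned by $s_0\otimes v_\mu$.

By Lemma~\ref{coinv}, $\sigma$ is a linear form on $H(V\otimes V(\mu))_\nu$.
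Lemma~\ref{extend}(b) gives a homomorphism $\Phi:V\otimes V(\mu)\to Z$ with
$$
\Phi(v\otimes v_\mu)=\sigma(v)\,s_0\otimes v_\mu\qquad(v\in V_\eta).
$$
The module $V\otimes(E/V(\mu))$ is standard, so $\Phi$ extends to $V\otimes E$
by Lemma~\ref{extend}(a). Let $\tau$ be its trace, as in Lemma~\ref{partial}.

A term \eqref{weight} can be non-zero only if
$\xi-(q-1)\zeta\le\theta+(q-1)\rho$ and $\zeta\le\mu$. These inequalities imply
$\xi\le\eta$, which proves (a). If $\xi=\eta$, they force $\zeta=\mu$. Only
$c=v_\mu$ then contributes, which proves (b).
\end{proof}

\section{Generators of Weyl Modules}

From now on $A$, $\lambda$ and $V$ are as in the Main Theorem.

Suppose that $g^-(\eta)>0$. Then $\eta_i\ge q-1$ for all $i$, and we can choose
a dominant $\mu$ with $\mu_i=\lfloor\eta_i/(q-1)\rfloor-1$. The weight
$\theta=\eta-(q-1)(\mu+\rho)$ is dominant. By ${\bf (B_2)}$, the forms $\sigma$
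allowed in Theorem~\ref{trace} make up a space of dimension $g^-(\eta)$. Choose
a basis of it. For each basis element take the coefficient of $s_0$ in the
resulting map $\tau$. We obtain a set $\Sigma_\eta$ of $g^-(\eta)$ linear forms
on $V$ with two properties.
\begin{itemize}
\item[${\bf (S_1)}$] They vanish on the $G$-submodule generated by all $V_\xi$
with $\xi\not\le\eta$.
\item[${\bf (S_2)}$] Their restrictions to $V_\eta$ are linearly independent.
\end{itemize}
If $g^-(\eta)=0$, put $\Sigma_\eta=\emptyset$.

\begin{theorem}\label{bounds}
For every weight $\eta$ we have $g^-(\eta)\le g(\eta)\le g^+(\eta)$.
\end{theorem}
\begin{proof}
The lower bound follows from ${\bf (S_1)}$ and ${\bf (S_2)}$.

If $\eta_i<0$ for some $i$, then $s_i\eta>\eta$, and a lift of $s_i$ to $G$
carries $V_{s_i\eta}$ onto $V_\eta$. Thus $g(\eta)=0$. Now let $\eta$ be
dominant, and let $\sigma$ be a linear form on $V$ vanishing on $N_\eta$. By
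${\bf (B_2)}$ it suffices to show that
$$
\sigma(f_i^{(n)}V_{\eta+n\alpha_i})=0\quad\mbox{whenever }(q-1)n>\eta_i .
$$
Fix $i$. Let $K_n$ be the rational $\SL_2$-submodule generated by the spaces
$V_{\eta+n'\alpha_i}$ with $n'\ge n$. It is zero for large $n$. We prove by
descending induction that $\sigma(K_n)=0$ whenever $(q-1)n>\eta_i$.

Assume that $\sigma(K_{n+1})=0$ and take $v\in V_{\eta+n\alpha_i}$. Modulo
$K_{n+1}$, this is a highest weight vector for $\SL_2$ of weight $\eta_i+2n$.
Hence the regular function $F(g)=\sigma(gv)$ on the algebraic group $\SL_2$ is
a binary form of degree $\eta_i+2n$ in the first column of $g$. If
$g\in\SL_2(\bF)$ and $j<n$, then $gf_i^{(j)}v\in N_\eta$. Therefore the
polynomial
$$
F(g\,x_{-i}(t))=\sum_{j\ge0}t^j\sigma(gf_i^{(j)}v)
$$
is divisible by $t^n$. In other words, $F$ vanishes to order at least $n$ at
each of the $q+1$ points of $\bP^1(\bF)$. Since $(q+1)n>\eta_i+2n$, we get
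$F=0$. Hence $\sigma(K_n)=0$.
\end{proof}

\begin{cor}\label{affine}
If $A$ is of affine type and the level of $\lambda$ is less than $q-1$, then
$Gv_\lambda$ spans $V$.
\end{cor}
\begin{proof}
Every weight $\eta$ of $V$ has the same level $\sum_ia_i^\vee\eta_i$ as
$\lambda$, where the $a_i^\vee$ are positive integers. If $b$ is counted by
$g^+(\eta)$, then $\eta$ is dominant, so $\eta_i<q-1$ and $\eps_i(b)=0$ for all
$i$. By ${\bf (B_2)}$, $b$ has non-zero image in $H(V)$, so $\eta=\lambda$. Thus
$g(\eta)=0$ for $\eta\ne\lambda$. Induction on the depth finishes the proof.
\end{proof}

For the rest of this section $A$ is of indefinite type. We have to show that
$g^-(\eta)$ is often large. By \cite[Th.~4.3]{Kac} there is
$h=\sum_iu_i\alpha_i^\vee$ with all $u_i>0$ and $\alpha_j(h)\le-1$ for all $j$.
Hence every weight $\eta$ of $V$ satisfies
\begin{equation}\label{expand}
\sum_iu_i\eta_i=\eta(h)\ge\lambda(h)+\dep\eta>0 .
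\end{equation}
This replaces the constancy of the level in affine type. In particular, every
weight has a positive coordinate. So $V$ has no minimal weight and is
infinite-dimensional.

Put $r=|I|$ and $d_m=\sum_{\dep\eta=m}\dim V_\eta$. Then $1\le d_m\le r^m$, and
$$
\gamma\coloneqq\limsup_{m\to\infty}d_m^{1/m}
=\limsup_{m\to\infty}(\dim V_{\le m})^{1/m}
$$
lies between $1$ and $r$. For $k\ge1$ let $a_k(\eta)$ be the number of
$b\in\mB_\eta$ with $\eps_i(b)<k$ for all $i$, and put
$a_{k,m}=\sum_{\dep\eta=m}a_k(\eta)$.

These numbers can be computed in the complex module $V_\bC=V_\bC(\lambda)$. Its
contravariant form is non-degenerate, so ${\bf (B_2)}$ gives, for positive
integers $k_i$,
\begin{equation}\label{kernel}
\#\{b\in\mB_\eta\mid\eps_i(b)<k_i\ \forall i\}
=\dim\{v\in(V_\bC)_\eta\mid e_i^{k_i}v=0\ \forall i\}.
\end{equation}

\begin{lemma}\label{bounded}
There is $k\ge2$ such that $\limsup_m a_{k,m}^{1/m}=\gamma$.
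\end{lemma}
\begin{proof}
We first show that $a_{2,m}\neq0$ for infinitely many $m$. By \eqref{count},
$a_2(\eta)$ is the multiplicity of $V_\bC(\eta+\rho)$ in
$V_\bC\otimes V_\bC(\rho)$. Suppose that this tensor product has only finitely
many simple summands. Then the Casimir operator $\Omega$ is bounded for the
positive definite contravariant Hermitian form \cite[Th.~11.7]{Kac}. On the
other hand, for a unit vector $x=v\otimes v_\rho$ with $v$ of weight $\xi$,
$$
\langle\Omega x,x\rangle=(\lambda+2\rho\,|\,\lambda)+(3\rho\,|\,\rho)
+2(\xi\,|\,\rho),
$$
because the mixed terms that involve root vectors change the weight of each
tensor factor. This tends to $-\infty$ as $\dep\xi\to\infty$, a contradiction.
If $\gamma=1$, the lemma follows with $k=2$.

Suppose that $\gamma>1$ and choose $k\ge2$ with $r^{1/k}<\gamma$. For each $i$,
the elements $b$ of depth $m$ with $\eps_i(b)\ge k$ lie in the image of $f_i^k$
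on $V_\bC$, so there are at most $d_{m-k}$ of them. Hence
$d_m\le a_{k,m}+rd_{m-k}$. This gives the coefficientwise inequality
$$
\sum_md_mt^m\le\frac1{1-rt^k}\sum_ma_{k,m}t^m .
$$
The series on the left has radius of convergence $1/\gamma$, while
$1/(1-rt^k)$ has a larger radius. Since $a_{k,m}\le d_m$, the last series has
radius exactly $1/\gamma$.
\end{proof}

By \eqref{expand}, a deep weight has at least one large coordinate. The next
lemma spreads this along the Dynkin diagram until all the coordinates are
large.

\begin{lemma}\label{spread}
For each $k\ge1$ there are integers $D$ and $c$ such that
$$
\sum_{\dep\eta'=m+c}g^-(\eta')\ge\frac{a_{k,m}}{r}\qquad\mbox{for all }m\ge D .
$$
\end{lemma}
\begin{proof}
Put $n_j=k(3q)^{r-j}$ for $0\le j\le r$, and $c=n_1+\cdots+n_r$. By
\eqref{expand} there is $D$ such that every weight of depth at least $D$ has a
coordinate at least $n_0$. The Dynkin diagram is connected. So for each vertex
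we can fix a numbering of $I$ by $1,\ldots,r$ that starts at this vertex and in
which every later vertex is joined to an earlier one.

Let $\dep\eta=m\ge D$ and $a_k(\eta)>0$. Use one of these numberings with
$\eta_1\ge n_0$. By \eqref{kernel}, $a_k(\eta)$ is the dimension of
$$
P=\{v\in(V_\bC)_\eta\mid e_j^kv=0\mbox{ for all }j\}.
$$
Since $P\ne0$, the representation theory of $\mathfrak{sl}_2$ gives
$\eta_j>-k$ for all $j$. Put
$$
f=f_r^{n_r}\cdots f_2^{n_2}f_1^{n_1},\qquad\eta'=\eta-\sum_jn_j\alpha_j .
$$
We claim that the weight $\eta-\sum_{l<j}n_l\alpha_l$, on which $f_j^{n_j}$
acts, has $j$-th coordinate at least
$$
n_{j-1}-k\ge(3q-1)n_j .
$$
For $j=1$ this holds by the choice of numbering. For $j>1$ there is $l<j$ with
$a_{jl}\le-1$. This vertex contributes at least $n_l\ge n_{j-1}$, and the other
earlier vertices contribute non-negative amounts. This proves the claim.

The coordinate in question is at least $n_j$, so $f_j^{n_j}$ is injective on
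that weight space. Hence $f$ is injective on $P$. The later factors of $f$ do
not decrease the $j$-th coordinate, so
$$
\eta'_j\ge(3q-1)n_j-2n_j=3(q-1)n_j\ge(q-1)(n_j+k).
$$
The operator $e_j$ commutes with $f_l$ for $l\neq j$, and $e_j^ku=0$ implies
$e_j^{n_j+k}f_j^{n_j}u=0$. Therefore $e_j^{n_j+k}$ kills $f(P)$ for every $j$.
By \eqref{kernel}, at least $a_k(\eta)$ elements $b\in\mB_{\eta'}$ satisfy
$\eps_j(b)+1\le n_j+k$ for all $j$. Thus $g^-(\eta')\ge a_k(\eta)$.

Finally, $\dep\eta'=m+c$, and $\eta$ is determined by $\eta'$ and the first
vertex of the numbering. So each $\eta'$ arises from at most $r$ weights $\eta$.
\end{proof}

\begin{theorem}\label{indefinite}
Let $A$ be of indefinite type and $M$ a finitely generated $G$-submodule of
$V$. Then $V/M$ is infinite-dimensional and
$$
\limsup_{m\to\infty}\big(\dim V_{\le m}/(M\cap V_{\le m})\big)^{1/m}=\gamma .
$$
\end{theorem}
\begin{proof}
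Choose $m_0$ such that $V_{\le m_0}$ contains a generating set of $M$. Let
$m>m_0$. By ${\bf (S_1)}$, the forms in $\Sigma_\eta$ with $\dep\eta=m$ vanish
on $M$ and on all other weight spaces of depth $m$. By ${\bf (S_2)}$, all these
forms together are linearly independent on $V_{\le m}$. With $k$ from
Lemma~\ref{bounded} and $c$ from Lemma~\ref{spread}, we obtain for large $m$
$$
\dim V_{\le m}/(M\cap V_{\le m})\ge\sum_{\dep\eta=m}g^-(\eta)
\ge\frac{a_{k,m-c}}{r}.
$$
This gives the growth rate, the opposite inequality being clear.

It also shows that $\Sigma_\eta\neq\emptyset$ for weights $\eta$ of arbitrarily
large depth. By ${\bf (S_1)}$ and ${\bf (S_2)}$, forms chosen at distinct depths
are linearly independent. Hence $V/M$ is infinite-dimensional.
\end{proof}

\section{Congruence Kernel}

We conclude by translating the Main Theorem into the language of completions
and of flag varieties.

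Let $U$ be the subgroup of $G$ generated by the positive real root subgroups.
Recall from \cite{CR} that $G$ is dense in $\widehat G$, that the pro-$p$
completion $\widehat U$ is an open subgroup, and that $C(\widehat G)$ is its
normal core. The group $U$ acts on each $V_{\le m}$ through a finite $p$-group.
So the action of $G$ on $V$ extends to an action of $\widehat G$ with open
stabilisers. By density, $G$, $\widehat G$ and $G^{c\lambda}$ have the same
invariant subspaces in $V$.

\begin{cor}\label{complete}
Suppose that $A$ is irreducible, symmetrisable and not of finite type. The
following conditions are equivalent:
\begin{enumerate}
\item $A$ is of affine type.
\item For every dominant $\lambda$, the building spans $V(\lambda)$ over all
sufficiently large finite fields.
\item Over some finite field, some Weyl module of dimension greater than one is
a finitely generated $\widehat G$-module.
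\end{enumerate}
\end{cor}
\begin{proof}
Corollary~\ref{affine} shows that (1) implies (2), and (2) clearly implies (3).
Theorem~\ref{indefinite} shows that (3) implies (1).
\end{proof}

For regular dominant $\lambda$, consider the flag ind-variety
$X\subseteq\bP(V)$. Its $\bF$-points are the chambers of the building. Its
points over $\overline{\bF}$ span $V\otimes\overline{\bF}$, so $X$ lies in no
hyperplane.

\begin{cor}\label{hyperplane}
Let $A$ be of indefinite type. For every Schubert variety $X_w\subseteq X$
there is a hyperplane of $\bP(V)$ that contains $gX_w$ for all $g\in G$. In
particular, $X(\bF)$ lies in a hyperplane. The linear form defining the
hyperplane can be chosen invariant under the opposite unipotent group
$U^-\le G$.
\end{cor}
\begin{proof}
The span of $X_w$ is finite-dimensional, so it lies in some $V_{\le m}$. Choose
$\eta$ with $\dep\eta>m$ and $\Sigma_\eta\ne\emptyset$. By ${\bf (S_1)}$, any
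form in $\Sigma_\eta$ vanishes on all $gX_w$. This form is the composition of a
$G$-equivariant map $V\to S$ with the coordinate along the highest weight space
of $S$. Hence it is $U^-$-invariant.
\end{proof}

The congruence kernel is normal in $\widehat G$ and fixes $v_\lambda$. Hence
$$
\bF Gv_\lambda\subseteq V^{C(\widehat G)}\subseteq V .
$$
In the situation of Corollary~\ref{affine} both inclusions are equalities. Thus
$V$ is a representation of $G^{crr}$, and the argument covers the twisted and
the rank two affine types without any realisation by loops. In indefinite type
the outer terms are always different, and their quotient grows as fast as $V$.
We do not know in general where the middle term lies. Our traces do not produce
elements of $C(\widehat G)$. Their construction also uses that $V$ is standard,
so it gives no information about finite generation of the simple quotient of
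$V$.

\end{document}
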